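\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\rr}{\operatorname{r}}
\newcommand{\crr}{\operatorname{cr}}
\newcommand{\brr}{\operatorname{\underline{r}}}
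\newcommand{\apolar}{\mathbin{\lrcorner}}

\begin{document}

\title{Multigraded Apolarity via Linear Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We derive Ga\l{}\k{a}zka's Multigraded Apolarity Lemma from a single identity
  which involves no grading. Treating a form as a linear functional on the Cox
  ring, we also give short proofs of the other main results of his paper, with
  no saturation or homogenization of ideals. For monomials on
  $\PP^1\times\PP^1$ the shorter argument gives more: his three inequalities
  become an exact formula for the rank. We extend the formula to any number of
  projective lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The classical Apolarity Lemma \cite[Lemma 1.15]{IK} translates decompositions
of a form into powers of linear forms into inclusions of ideals.
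Ga\l{}\k{a}zka \cite{Gal} extended it to toric varieties and used it to bound
rank, border rank and cactus rank. The extension is the starting point of border
apolarity \cite{BB21,BB26}, and it was recently used to find the rank of the
permanent tensor \cite{HJKKS}.

In this paper we reprove the Multigraded Apolarity Lemma, and then the other
theorems in the introduction of \cite{Gal}, each in its full generality. No
result of \cite{Gal} is used. From toric geometry we need only the textbook
facts recalled in Section \ref{section:toric}. References to \cite{Gal} follow
the numbering of the arXiv text.

\subsection{Main results}

Let $X$ be a $\mathbb{Q}$-factorial projective toric variety over $\CC$, with
Cox ring
\[
  S=\CC[x_1,\dots,x_r]=\bigoplus_{\beta\in\Cl X}S_\beta,
  \qquad S_\beta=H^0(X,\OO(\beta)).
\]
It acts on $T=\CC[y_1,\dots,y_r]$ by contraction: for $a,c\in\NN^r$,
\[
  x^a\apolar y^c=
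  \begin{cases}
    y^{c-a}&\text{if } c-a\in\NN^r,\\
    0&\text{otherwise.}
  \end{cases}
\]
The annihilator of $F\in T$ is denoted by $F^\perp$. We also regard $F$ as a
linear functional on the whole of $S$, by letting $F(x^a)$ be the coefficient of
$y^a$ in $F$. If we put $\deg y^a=\deg x^a$, this identifies $T_\alpha$ with
$S_\alpha^*$, and elements of $T_\alpha$ vanish on $S_\beta$ for
$\beta\neq\alpha$.

Throughout, $\alpha\in\Pic X$ is very ample, and $X$ is embedded in
$\PP T_\alpha=\PP(H^0(X,\OO(\alpha))^*)$ by the complete linear system. The span
$\langle R\rangle$ and the ideal $I(R)$ of a subscheme, and the rank $\rr$,
border rank $\brr$ and cactus rank $\crr$, are defined in Sections
\ref{section:ranks} and \ref{section:toric}. The main theorem is the following.

\begin{theorem}[{Multigraded Apolarity Lemma, \cite[Theorem 1.1]{Gal}}]
  \label{theorem:apolarity}
  For every non-zero $F\in T_\alpha$ and every closed subscheme $R\subseteq X$,
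  \[
    F\in\langle R\rangle\iff I(R)\subseteq F^\perp.
  \]
\end{theorem}

The shortest earlier proofs we know are \cite[Subsection 4.2]{Gal} and, for Cox
rings graded by the Picard group, \cite[Lemma 1.3]{GRV} and
\cite[Lemmas 4.1, 4.2 and Proposition 4.4]{BB26}. They establish the inclusion
in degree $\alpha$ and then extend it to the other degrees. In \cite{Gal} this
second step uses the perfect pairings in the complementary degrees, while in
\cite{GRV} the complementary degrees are built into the definition of the apolar
ideal. Our proof, in Section \ref{section:apolarity}, has no second step. It
consists of one identity between monomials and a chain of three equivalences.

The earlier proofs are already short, and ours rests on the same classical
duality, so for Theorem \ref{theorem:apolarity} alone the saving is small. The
larger savings come in the three theorems below.

For $\beta\in\Cl X$ let $C_F^\beta\colon S_\beta\to T_{\alpha-\beta}$ be the
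catalecticant map $g\mapsto g\apolar F$.

\begin{theorem}[{\cite[Theorem 1.2]{Gal}}]\label{theorem:catalecticant}
  Let $0\neq F\in T_\alpha$. Then
  \begin{enumerate}[(1)]
    \item $\brr(F)\geq\rank C_F^\beta$ for all $\beta\in\Cl X$,
    \item $\crr(F)\geq\rank C_F^\beta$ for all $\beta\in\Pic X$.
  \end{enumerate}
\end{theorem}

In \cite{Gal} the two parts have different proofs, and the first needs a formula
for the embedding in Cox coordinates. In Section \ref{section:catalecticant} we
get both from one inequality.

\begin{theorem}[{\cite[Theorem 1.3]{Gal}}]\label{theorem:cactus}
  Assume that $X$ is smooth, and let $\sigma$ be a maximal cone of its fan. Let
  $0\neq F\in T_\alpha$, and let $f$ be obtained from $F$ by substituting $1$
  for the variables whose rays lie outside $\sigma$. Then
  \[
    \crr(F)\leq\dim S/f^\perp.
  \]
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.4]{Gal}}]\label{corollary:segre_veronese}
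  Let $X=\PP^{n_1}\times\dots\times\PP^{n_k}$, $\alpha=(d_1,\dots,d_k)$ and
  $d=\sum d_i$. For $e\in\NN^k$ put $|e|=\sum e_i$ and
  $N(e)=\prod_i\binom{n_i-1+e_i}{e_i}$. Then every non-zero $F\in T_\alpha$
  satisfies
  \[
    \crr(F)\leq\sum_{|e|\leq d/2}N(e)+\sum_{|e|>d/2}N(\alpha-e),
  \]
  where both sums are restricted to $0\leq e_i\leq d_i$.
\end{corollary}

The case of projective space is due to Bernardi and Ranestad
\cite[Theorem 3]{BR}. In Section \ref{section:cactus} we use the same scheme as
\cite{BR} and \cite{Gal}, but we stay in the affine chart. This makes the theory
of homogenization and saturation in \cite[Subsections 3.2, 3.4 and 3.5]{Gal}
unnecessary. For projective space, the use of functionals on an affine chart is
familiar, see \cite{BBM}.

The longest proof among the main results of \cite{Gal} concerns monomials on
$\PP^1\times\PP^1$. In this case we name the variables of $T$ as there:
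$x_0,x_1$ for the first factor and $y_0,y_1$ for the second.

\begin{theorem}\label{theorem:monomials}
  Let $F=x_0^{k_0}x_1^{k_1}y_0^{l_0}y_1^{l_1}$ with $k_0\geq k_1\geq1$ and
  $l_0\geq l_1\geq1$. Then $\rr(F)$ is equal to
  \[
    \mu=(k_0+1)(l_1+1)+(k_1+1)(l_0+1)-(k_1+1)(l_1+1).
  \]
\end{theorem}

This contains the three items of \cite[Theorem 1.5]{Gal}. Item (i) is
$\rr(F)\leq\mu$. Item (ii), see also \cite[Proposition 4.3]{BBGOV}, gives the
lower bounds $(k_0+1)(l_1+1)$ and $(k_1+1)(l_0+1)$, and neither exceeds $\mu$.
Item (iii) gives the lower bound $(k_1+2)(l_1+2)-1$ for $k_0>k_1$ and $l_0>l_1$.
This is the value of $\mu$ at $(k_0,l_0)=(k_1+1,l_1+1)$, and $\mu$ increases
with $k_0$ and $l_0$.

We prove Theorem \ref{theorem:monomials} in Subsection \ref{subsection:two}. An
average over a finite group replaces B\'ezout's theorem and the study of
binomial ideals. One dimension count replaces the two computations with
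coefficients that give Items (ii) and (iii).

The formula extends to more factors. Here $x_i,y_i$ are the variables of $T$
belonging to the $i$-th factor.

\begin{theorem}\label{theorem:many}
  Let $X=(\PP^1)^n$ and $F=\prod_{i=1}^n x_i^{a_i}y_i^{b_i}$ with
  $a_i\geq b_i\geq1$. Then
  \[
    \rr(F)=\Bigl(1+\sum_{i=1}^n\frac{a_i-b_i}{b_i+1}\Bigr)\prod_{i=1}^n(b_i+1).
  \]
\end{theorem}

For $(a_i,b_i)=(d_i-1,1)$ this says that the product of $W$-states
$W_{d_1}\otimes\dots\otimes W_{d_n}$ has partially symmetric rank
$2^{n-1}(d_1+\dots+d_n-2n+2)$. Thus the upper bound of Canino, Casarotti and
Santarsiero \cite[Theorem 1.1]{CCS} is always attained. To our knowledge, the
lower bounds in Theorems \ref{theorem:monomials} and \ref{theorem:many} were
known only in special cases, see \cite{BBCG,CF,Gal}. Theorem \ref{theorem:many}
is proved in Subsection \ref{subsection:many}, and nothing else depends on it.

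\section{Ranks and secant varieties}\label{section:ranks}

Let $W$ be a finite-dimensional vector space. The \emph{span} $\langle R\rangle$
of a closed subscheme $R\subseteq\PP W$ is the smallest linear subspace
containing $R$ as a subscheme. Equivalently, it is the common zero locus of the
linear forms vanishing on $R$.

\begin{definition}
  Let $X\subseteq\PP W$ be a variety spanning $\PP W$, and let $0\neq F\in W$.
  The \emph{rank} $\rr(F)$ is the least size of a finite set $Z\subseteq X$ with
  $F\in\langle Z\rangle$. The \emph{cactus rank} $\crr(F)$ is the least length
  of a finite subscheme $R\subseteq X$ with $F\in\langle R\rangle$. The
  \emph{secant variety} $\sigma_s(X)$ is the Zariski closure of the set of
  points of rank at most $s$. The \emph{border rank} $\brr(F)$ is the least $s$
  with $[F]\in\sigma_s(X)$.
\end{definition}

\section{Toric varieties}\label{section:toric}

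\subsection{The ideal of a subscheme}

\begin{definition}
  Let $R\subseteq X$ be a closed subscheme with ideal sheaf $\mathcal{I}_R$. As
  in \cite{Gal}, we put $I(R)=\bigoplus_\beta I(R)_\beta$, where $I(R)_\beta$ is
  the image of $H^0(X,\mathcal{I}_R\otimes\OO(\beta))$ in $S_\beta$.
\end{definition}

This is an ideal, because multiplication by an element of $S_\gamma$ is a map of
sheaves $\OO(\beta)\to\OO(\beta+\gamma)$. Suppose that $\OO(\beta)$ is
invertible in a neighbourhood of $R$. Then
$0\to\mathcal{I}_R\to\OO_X\to\OO_R\to0$ stays exact after tensoring with
$\OO(\beta)$: near $R$ by invertibility, and away from $R$ because
$\mathcal{I}_R=\OO_X$ there. So in this case
\begin{equation}\label{equation:kernel}
  I(R)_\beta=\ker\bigl(S_\beta\to H^0(R,\OO(\beta)|_R)\bigr).
\end{equation}
In particular $I(R)_\alpha$ is the space of linear forms on $\PP T_\alpha$ which
vanish on $R$.

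\subsection{Sections and monomials}\label{subsection:sections}

The following facts are needed only in Section \ref{section:cactus}. Let $M$ be
the character lattice of the torus, $u_1,\dots,u_r$ the primitive generators of
the rays, and $D_1,\dots,D_r$ the corresponding divisors. Every class in $\Cl X$
is represented by a divisor $D=\sum a_iD_i$, and the character $\chi^m$ has
divisor $\sum\langle m,u_i\rangle D_i$. The characters with
$\langle m,u_i\rangle+a_i\geq0$ for all $i$ form a basis of $H^0(X,\OO(D))$. The
identification of this space with $S_{[D]}$ is
\begin{equation}\label{equation:characters}
  \chi^m\longmapsto\prod_{i=1}^r x_i^{\langle m,u_i\rangle+a_i}.
\end{equation}
See \cite[Sections 4.1, 4.3, 5.3 and 5.4]{CLS}.

\section{Apolarity}\label{section:apolarity}

\begin{lemma}\label{lemma:functional}
  For any ideal $I\subseteq S$ and any $F\in T$, we have $I\subseteq F^\perp$ if
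  and only if $F(I)=0$.
\end{lemma}
\begin{proof}
  For all $g\in S$,
  \begin{equation}\label{equation:identity}
    g\apolar F=\sum_{b\in\NN^r}F(x^bg)\,y^b.
  \end{equation}
  Indeed, both sides are bilinear, and for $g=x^a$, $F=y^c$ this is the
  definition of contraction. So $I\apolar F=0$ if and only if $F$ vanishes on
  the set $\{x^bg\mid b\in\NN^r,\ g\in I\}$, and this set is $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:apolarity}]
  The span of $R$ is cut out by $I(R)_\alpha$, and $F$ vanishes on all other
  graded pieces of $S$. Together with Lemma \ref{lemma:functional}, this gives
  \[
    F\in\langle R\rangle\iff F(I(R)_\alpha)=0\iff F(I(R))=0
    \iff I(R)\subseteq F^\perp.\qedhere
  \]
\end{proof}

\begin{remark}
  Lemma \ref{lemma:functional} is not new: it is the basic observation of
  Macaulay's theory of inverse systems \cite{Mac}. The graded form of
  \eqref{equation:identity} is recorded in \cite[Subsection 3.1]{BB21}.
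\end{remark}

\section{Catalecticant bounds}\label{section:catalecticant}

\begin{proposition}\label{proposition:length}
  Let $R\subseteq X$ be a finite subscheme with $F\in\langle R\rangle$. If
  $\OO(\beta)$ is invertible near $R$, then $\rank C_F^\beta\leq\length R$.
\end{proposition}
\begin{proof}
  The kernel of $C_F^\beta$ contains $I(R)_\beta$ by Theorem
  \ref{theorem:apolarity}. A line bundle on a finite scheme is trivial, so
  \eqref{equation:kernel} gives
  \[
    \rank C_F^\beta\leq\dim S_\beta/I(R)_\beta
    \leq\dim H^0(R,\OO(\beta)|_R)=\length R.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:catalecticant}]
  If $\beta\in\Pic X$, the proposition applies to every finite $R$, which proves
  (2). For arbitrary $\beta$ it applies to finite subsets of the torus, since
  the torus is smooth. Hence the set
  \[
    \{G\in T_\alpha\mid\rank C_G^\beta\leq s\}
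  \]
  contains every sum of $s$ vectors from the affine cone over the torus. This
  set is closed, being defined by minors, and the torus is dense in $X$. So it
  contains every sum of $s$ vectors from the cone over $X$, and then the cone
  over $\sigma_s(X)$. This proves (1).
\end{proof}

\section{Upper bound on cactus rank}\label{section:cactus}

\begin{proof}[Proof of Theorem \ref{theorem:cactus}]
  Number the rays so that $\sigma$ is generated by $u_1,\dots,u_n$. These form a
  basis of the lattice dual to $M$. So the chart $U_\sigma$ is $\Spec P$, where
  $P=\CC[x_1,\dots,x_n]$ and $\chi^m=\prod_{i\leq n}x_i^{\langle m,u_i\rangle}$.
  After adding the divisor of a character, we may represent $\alpha$ by
  $D=\sum a_iD_i$ with $a_1=\dots=a_n=0$. Then
  $\OO(D)|_{U_\sigma}=\OO_{U_\sigma}$, and by \eqref{equation:characters} the
  restriction of sections $\pi\colon S_\alpha\to P$ is the substitution
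  $x_{n+1}=\dots=x_r=1$. Restriction to a dense open set is injective, so $\pi$
  sends distinct monomials to distinct monomials. Therefore
  \[
    F(g)=f(\pi(g))\qquad\text{for all }g\in S_\alpha.
  \]

  Let $J=f^\perp\cap P$ and $R=\Spec P/J\subseteq U_\sigma$. The ideal $J$
  contains all monomials of degree greater than $\deg f$, so $R$ is a finite
  subscheme of $X$. Its length is $\dim S/f^\perp$, since
  $x_{n+1},\dots,x_r\in f^\perp$. If $g\in S_\alpha$ vanishes on $R$, then
  $\pi(g)\in f^\perp$, so $F(g)=f(\pi(g))=0$ by Lemma \ref{lemma:functional}.
  Thus $F\in\langle R\rangle$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:segre_veronese}]
  Now $P$ has $k$ groups of variables, of sizes $n_1,\dots,n_k$, and $N(e)$
  counts its monomials of multidegree $e$. The monomials of $f$ have multidegree
  at most $\alpha$, componentwise. So $S/f^\perp\cong P\apolar f$ is spanned by
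  the elements $g\apolar f$, where $g\in P$ is a monomial of multidegree
  $e\leq\alpha$. The first sum counts the $g$ with $|e|\leq d/2$. If $|e|>d/2$,
  then every monomial of $g\apolar f$ has multidegree $\alpha-e'$ for some $e'$
  with $e\leq e'\leq\alpha$. Since $|e'|>d/2$, all these monomials are counted
  by the second sum.
\end{proof}

\section{Examples}\label{section:examples}

In this section the variables of $T$ are $x_i,y_i$, and the dual variables of
$S$ are $\xi_i,\eta_i$. On a product of projective lines, the embedding sends a
point $z$ to the functional $g\mapsto g(z)$, computed in any fixed homogeneous
coordinates of $z$. So $F\in\langle Z\rangle$ means that there are $c_z\in\CC$
with
\begin{equation}\label{equation:decomposition}
  F(g)=\sum_{z\in Z}c_z\,g(z)\qquad\text{for all }g\in S_\alpha.
\end{equation}
The annihilator of a monomial is spanned by the monomials whose duals do not
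divide it, because the remaining ones contract it to distinct monomials.

\subsection{\texorpdfstring{$\PP^1\times\PP^1$}{P1 x P1}}\label{subsection:two}

Let $F$ and $\mu$ be as in Theorem \ref{theorem:monomials}. Then
$\alpha=(k_0+k_1,l_0+l_1)$ and
\[
  F^\perp=(\xi_0^{k_0+1},\ \xi_1^{k_1+1},\ \eta_0^{l_0+1},\ \eta_1^{l_1+1}).
\]

\begin{proof}[Proof that $\rr(F)\leq\mu$]
  For $g\in S_\alpha$, the number $F(g)$ is the constant term of the Laurent
  polynomial $u^{-k_1}v^{-l_1}g(1,u,1,v)$. Its exponents lie in the box
  $B=[-k_1,k_0]\times[-l_1,l_0]$. Let $\Lambda\subseteq\ZZ^2$ consist of the
  vectors
  \[
    \bigl((k_1+1)p+(k_0-k_1)(p+q),\ \ (l_1+1)q+(l_0-l_1)(p+q)\bigr)
  \]
  with $p,q\in\ZZ$. The index of $\Lambda$ is the determinant
  \[
    (k_0+1)(l_0+1)-(k_0-k_1)(l_0-l_1)=\mu.
  \]

  We have $\Lambda\cap B=\{0\}$. Indeed, let $(p,q)\neq(0,0)$. If $p+q\geq1$,
  then one of $p,q$ is at least $1$, and the corresponding coordinate is at
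  least $k_0+1$, respectively $l_0+1$. If $p+q\leq0$, then one of $p,q$ is at
  most $-1$, and the corresponding coordinate is at most $-k_1-1$, respectively
  $-l_1-1$.

  The group $H=\operatorname{Hom}(\ZZ^2/\Lambda,\CC^*)\subseteq(\CC^*)^2$ has
  $\mu$ elements. The average of the character $u^iv^j$ over $H$ is $1$ if
  $(i,j)\in\Lambda$, and $0$ otherwise. Hence
  \[
    F(g)=\frac1\mu\sum_{(u,v)\in H}u^{-k_1}v^{-l_1}\,g(1,u,1,v),
  \]
  which is \eqref{equation:decomposition} with $\mu$ points.
\end{proof}

\begin{proof}[Proof that $\rr(F)\geq\mu$]
  Take \eqref{equation:decomposition} with $|Z|=\rr(F)$, so that every $c_z$ is
  non-zero.

  No non-zero form of bidegree $(k_0,l_1)$ vanishes on $Z$. Otherwise the
  product of its distinct irreducible factors would vanish on $Z$ too, and would
  lie in $F^\perp$ by Theorem \ref{theorem:apolarity}. But a form in $F^\perp$
  of bidegree at most $(k_0,l_1)$ is divisible by $\xi_1^{k_1+1}$, so it is not
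  squarefree. By symmetry the same holds in bidegree $(k_1,l_0)$.

  Therefore evaluation on $Z$ embeds each of the spaces
  \[
    V=\xi_1^{k_1+1}\,S_{(k_0-k_1-1,\,l_1)}
    \qquad\text{and}\qquad V'=S_{(k_1,\,l_0)}
  \]
  into $\CC^Z$. For $g\in V$ and $h\in V'$ we have
  $\sum_z c_z\,g(z)h(z)=F(gh)=0$, since $\xi_1^{k_1+1}$ divides $gh$. So the two
  images are orthogonal with respect to a non-degenerate bilinear form on
  $\CC^Z$, and
  \[
    |Z|\geq\dim V+\dim V'=(k_0-k_1)(l_1+1)+(k_1+1)(l_0+1)=\mu.\qedhere
  \]
\end{proof}

\begin{remark}
  The points of $H$ are the ones found in \cite[Subsection 7.1]{Gal}; only the
  verification is different. Averaging over roots of unity is a standard way to
  decompose monomials \cite{BBT}, and averages of this kind are known in
  numerical integration as lattice rules \cite{SJ}. The absence of forms of
  bidegree $(k_0,l_1)$ through $Z$ is also shown in \cite{Gal}, by an induction
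  on coefficients. The final count is a form of Sylvester's rank inequality; see
  \cite{WS} for its use in bounding tensor rank.
\end{remark}

\subsection{Products of projective lines}\label{subsection:many}

For the lower bound we combine the colon ideal argument of Carlini, Catalisano
and Geramita \cite{CCG} with a telescoping sum for the multigraded Hilbert
function. Such sums are used to bound cactus rank in
\cite[Subsection 2.4]{HJKKS}.

\begin{proof}[Proof of Theorem \ref{theorem:many}]
  For the upper bound take $B=\prod_i[-b_i,a_i]$, and let $\Lambda$ consist of
  the vectors with coordinates $(b_i+1)p_i+(a_i-b_i)\sum_jp_j$, where
  $p\in\ZZ^n$. The cases $\sum p_j\geq1$ and $\sum p_j\leq0$ show as before that
  $\Lambda\cap B=\{0\}$. Averaging over
  $\operatorname{Hom}(\ZZ^n/\Lambda,\CC^*)$ then bounds $\rr(F)$ by the index of
  $\Lambda$. The matrix defining $\Lambda$ is $\operatorname{diag}(b_i+1)$ plus
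  the matrix whose columns all equal $a-b$, and its determinant is the number in
  the theorem.

  For the lower bound let $Z$ be a finite set with $F\in\langle Z\rangle$, so
  that $I(Z)\subseteq F^\perp$. For a finite set $Y\subseteq X$ put
  \[
    h_Y(e)=\dim(S/I(Y))_e,\qquad
    \Delta_ih_Y(e)=h_Y(e)-h_Y(e-\varepsilon_i),
  \]
  where $\varepsilon_i$ is the $i$-th unit vector. A form
  $\ell\in S_{\varepsilon_i}$ with no zero on $Y$ is a non-zero-divisor modulo
  $I(Y)$, and so
  \begin{equation}\label{equation:difference}
    \Delta_ih_Y(e)=\dim\bigl(S/(I(Y)+(\ell))\bigr)_e.
  \end{equation}

  Fix $i$, and fix $e$ with $b\leq e\leq a$. Let
  $Z'=\{z\in Z\mid\eta_i(z)\neq0\}$ and
  \[
    G=\eta_i^{b_i}\apolar F=x_i^{a_i}\prod_{j\neq i}x_j^{a_j}y_j^{b_j}.
  \]
  Since $b_i\geq1$, we have $\eta_i^{b_i}I(Z')\subseteq I(Z)\subseteq F^\perp$.
  Hence $I(Z')+(\eta_i)\subseteq G^\perp$. Apply \eqref{equation:difference} to
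  $Z$ and $Z'$ with the same general $\ell$, noting that $I(Z)\subseteq I(Z')$,
  and then to $Z'$ with $\ell=\eta_i$. We obtain
  \[
    \Delta_ih_Z(e)\geq\Delta_ih_{Z'}(e)\geq\dim(S/G^\perp)_e
    =\prod_{j\neq i}(b_j+1).
  \]
  The last equality counts the monomials of multidegree $e$ dividing $G$. They
  are $x_i^{e_i}\prod_{j\neq i}x_j^{e_j-t_j}y_j^{t_j}$ with $0\leq t_j\leq b_j$.

  Finally, $h_Z(b)=\prod_j(b_j+1)$ because $(F^\perp)_b=0$. Go from $b$ to $a$
  by unit steps, of which $a_i-b_i$ are in direction $i$. Using
  \eqref{equation:kernel} for the first inequality, we get
  \[
    |Z|\geq h_Z(a)\geq\prod_j(b_j+1)+\sum_i(a_i-b_i)\prod_{j\neq i}(b_j+1).
    \qedhere
  \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBCG}
E.~Ballico, A.~Bernardi, M.~Christandl and F.~Gesmundo,
\emph{On the partially symmetric rank of tensor products of $W$-states and other
symmetric tensors}, arXiv:1803.01623.

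\bibitem{BBGOV}
E.~Ballico, A.~Bernardi, F.~Gesmundo, A.~Oneto and E.~Ventura,
\emph{Geometric conditions for strict submultiplicativity of rank and border
rank}, arXiv:1909.03811.

\bibitem{BBM}
A.~Bernardi, J.~Brachat and B.~Mourrain,
\emph{A comparison of different notions of ranks of symmetric tensors},
Linear Algebra Appl. 460 (2014), 205--230.

\bibitem{BR}
A.~Bernardi and K.~Ranestad,
\emph{On the cactus rank of cubic forms},
J. Symbolic Comput. 50 (2013), 291--297.

\bibitem{BB21}
W.~Buczy\'nska and J.~Buczy\'nski,
\emph{Apolarity, border rank, and multigraded Hilbert scheme},
Duke Math. J. 170 (2021), 3659--3702.

\bibitem{BB26}
W.~Buczy\'nska and J.~Buczy\'nski,
\emph{Apolarity for border cactus decompositions}, arXiv:2601.19558.

\bibitem{BBT}
W.~Buczy\'nska, J.~Buczy\'nski and Z.~Teitler,
\emph{Waring decompositions of monomials}, J. Algebra 378 (2013), 45--57.

\bibitem{CCS}
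S.~Canino, A.~Casarotti and P.~Santarsiero,
\emph{A new bound on the rank of tensor product of $W$-states},
arXiv:2512.05828.

\bibitem{CCG}
E.~Carlini, M.~V.~Catalisano and A.~V.~Geramita,
\emph{The solution to the Waring problem for monomials and the sum of coprime
monomials}, J. Algebra 370 (2012), 5--14.

\bibitem{CF}
L.~Chen and S.~Friedland,
\emph{The tensor rank of tensor product of two three-qubit $W$ states is eight},
arXiv:1708.08578.

\bibitem{CLS}
D.~Cox, J.~Little and H.~Schenck,
\emph{Toric varieties}, Graduate Studies in Mathematics 124,
American Mathematical Society, 2011.

\bibitem{GRV}
M.~Gallet, K.~Ranestad and N.~Villamizar,
\emph{Varieties of apolar subschemes of toric surfaces}, arXiv:1601.00694.

\bibitem{Gal}
M.~Ga\l{}\k{a}zka, \emph{Multigraded apolarity}, arXiv:1601.06211.

\bibitem{HJKKS}
K.~Han, J.-H.~Ju, T.~Kim, Y.~Kim and S.~Sim,
\emph{Ranks of monomials and elementary symmetric polynomials},
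arXiv:2612.34894.

\bibitem{IK}
A.~Iarrobino and V.~Kanev,
\emph{Power sums, Gorenstein algebras, and determinantal loci},
Lecture Notes in Mathematics 1721, Springer, 1999.

\bibitem{Mac}
F.~S.~Macaulay, \emph{The algebraic theory of modular systems},
Cambridge University Press, 1916.

\bibitem{SJ}
I.~H.~Sloan and S.~Joe, \emph{Lattice methods for multiple integration},
Oxford University Press, 1994.

\bibitem{WS}
K.~Wang and A.~Seigal,
\emph{Lower bounds on the rank and symmetric rank of real tensors},
arXiv:2202.11740.

\end{thebibliography}

\end{document}
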